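\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
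\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\lp}{\preccurlyeq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[SLag smoothings without transversality]{Special Lagrangian smoothings without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joyce showed that two compact special Lagrangians (\emph{sLags}) of the same phase, meeting transversely at a point of type 1, have a sLag smoothing once the complex structure moves to the stable side of the wall. Stoppa recently found non-compact, symmetric pairs for which this criterion survives the failure of transversality.

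We prove the existence statement in Joyce's criterion for degenerate intersections of compact sLags in an arbitrary Calabi-Yau manifold, with no symmetry. The intersection may be any real analytic set of type 1, possibly singular and of positive dimension, along which the tangent spaces meet in codimension at least three. On threefolds we smooth every isolated intersection point of type 1, whatever its order of degeneracy.

As an application, two nowhere tangent sLags of the same phase in a Calabi-Yau threefold, with nonzero intersection number, always combine into a smooth, connected, immersed sLag on the side of the wall predicted by the Thomas-Yau picture.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Special Lagrangian smoothings}
Let $(M,\omega)$ be a symplectic manifold of dimension $2n$, with a smooth family $(J^s,\Omega^s)$, $s\in(-1,1)$, of \emph{almost Calabi-Yau structures}: $\omega$ is K\"ahler for $J^s$, and $\Omega^s$ is a holomorphic volume form. We assume that $\omega$ is real analytic for $J^0$. This is automatic in the Ricci-flat case.

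Let $L_1,L_2\subset M$ be compact, connected, embedded sLags for $s=0$, of the same phase. Write $\hat\theta^s_i=\arg\int_{L_i}\Omega^s$, with $\hat\theta^0_1=\hat\theta^0_2$. The \emph{stable locus} is $\{\hat\theta^s_1>\hat\theta^s_2\}$, and we assume throughout that the family enters it transversely:
\begin{equation}\label{Stable}
\frac{d}{ds}\Big|_{s=0}\big(\hat\theta^s_1-\hat\theta^s_2\big)>0.
\end{equation}
Let $K$ be a non-empty union of connected components of $L_1\cap L_2$.

\begin{definition}\label{SmoothDef}
We say that $L_1\cup L_2$ \emph{can be smoothed along $K$} if for every small $s>0$ there is a compact, connected, smoothly immersed sLag $L^s$ in $(M,\omega,J^s,\Omega^s)$ such that
\begin{enumerate}
\item[$(i)$] $L^s$ is diffeomorphic to the manifold obtained by removing a regular neighbourhood of $K$ from $L_1$ and from $L_2$ and identifying the two boundaries;
\item[$(ii)$] $L^s\to L_1+L_2$ as currents, and smoothly away from $K$, as $s\to0$;
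\item[$(iii)$] the double points of $L^s$ converge to $(L_1\cap L_2)\setminus K$. In particular $L^s$ is embedded if $K=L_1\cap L_2$.
\end{enumerate}
\end{definition}

At $p\in L_1\cap L_2$ there are unitary coordinates with $T_pL_1=\R^n$ and $T_pL_2=\diag(e^{\ii\phi_j})\R^n$, where $\phi_j\in[0,\pi)$ and $\sum\phi_j\in\pi\Z$. The following is a special case of a theorem of Joyce. See also Butscher \cite{Butscher}, D.~Lee \cite{DLee} and Y.-I.~Lee \cite{YLee}.

\begin{thm}[\cite{JoyceV}, Theorem 9.10]\label{JoyceThm}
Suppose $n\geq3$ and $L_1,L_2$ meet at a single point $p$, transversely, with $\sum\phi_j=\pi$. Then $L_1\cup L_2$ can be smoothed at $p$.
\end{thm}

Transversality enters through the local model, a Lawlor neck, which degenerates when an angle tends to zero. It cannot be arranged by a small perturbation of the data, since the range of $s$ in the theorem then depends on the perturbation. Stoppa \cite{Stoppa} showed that the criterion nevertheless holds for certain non-compact pairs meeting non-transversely at infinity in mirrors of toric Fano manifolds. There a symmetry reduces the problem to an ODE. Our aim is to remove transversality in the compact setting of Theorem \ref{JoyceThm} itself.

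\subsection{Intersections of type 1}
Let $\Pi_p=\diag(e^{\ii\phi_j/2})\R^n$ be the plane bisecting $T_pL_1$ and $T_pL_2$. Near $p$, identify $M$ with $T^*L_1$ so that the fibre through $p$ is tangent to $J^0\Pi_p$. Then $L_2$ is locally the graph of the differential of a function with a critical point at $p$.

\begin{definition}\label{TypeDef}
The set $K$ is \emph{of type 1} if, at every $p\in K$, we have $\sum\phi_j=\pi$ and this function has a local minimum, not necessarily strict.
\end{definition}

The condition does not depend on the chart (Lemma \ref{ChartLem}). The Hessian at $p$ has eigenvalues $2\tan(\phi_j/2)$. So the minimum condition is automatic for transverse or clean intersections, and we recover the usual notion. Morally, type 1 means that $K$ carries a local Floer class of degree one.

\subsection{Main result in codimension at least three}
\begin{thm}\label{MainThm}
Suppose that $K$ is of type 1 and that $\dim(T_pL_1\cap T_pL_2)\leq n-3$ for all $p\in K$. Then $L_1\cup L_2$ can be smoothed along $K$.
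\end{thm}

The set $K$ may have arbitrary singularities, and $\dim(T_pL_1\cap T_pL_2)$ may jump along it. The neck of $L^s$ is then modelled at different places on Lawlor necks, on Joyce's evolving paraboloids \cite{JoyceQuadrics}, and on products of these with Euclidean spaces, at many different scales. Theorem \ref{MainThm} is proved in Section \ref{ProofSec}, using the construction of Section \ref{ApproxSec}.

\subsection{Main result for threefolds}
When $n=3$ the tangent spaces at a non-transverse point of type 1 meet in codimension two. This borderline case involves logarithms and needs a different argument.

\begin{thm}\label{ThreeThm}
Let $n=3$ and let $p$ be an isolated point of $L_1\cap L_2$ of type 1. Then $L_1\cup L_2$ can be smoothed at $p$.
\end{thm}

\begin{cor}\label{ThreeCor}
Let $n=3$. Suppose $T_pL_1\neq T_pL_2$ at every intersection point and $[L_1]\cdot[L_2]>0$. Then for all small $s>0$ the class $[L_1]+[L_2]$ contains a smooth, connected, immersed sLag, diffeomorphic to $L_1\# L_2$ and converging to $L_1+L_2$.
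\end{cor}

If $[L_1]\cdot[L_2]<0$ one exchanges $L_1$ and $L_2$, and with them the two sides of the wall. Both results are proved in Section \ref{ThreeSec}.

\begin{exm}
All singularities occur locally. Let $Q=\frac12\sum_{j\leq m}\tan(\phi_j/2)x_j^2$ with $\phi_j\in(0,\pi)$, $\sum\phi_j=\pi$, and let $g(y)\geq0$ be an analytic germ on $\R^{n-m}$ with zero $2$-jet. By Cauchy-Kovalevskaya, solve the sLag equation of phase $\pi/2$ for a potential $u$, with $u=Q+g$ and $\partial_1u=0$ on $\{x_1=0\}$. The solution is even in each $x_j$. Hence the graphs of $-dQ$ and $du$ have a type 1 intersection along $\{x=0,\ g=0\}$.

For compact examples, take linear sLags $L_i=L_i'\times S^1$ in a flat product torus, with $L'_1,L'_2$ transverse of type 1, and add $\varepsilon\,dd^c\varphi$ to $\omega$. After a Moser isotopy the $L_i$ persist as graphs of $\varepsilon\,df_i+O(\varepsilon^2)$, where $\Delta f_i=\pm\sum_j\partial_{e_j}\partial_{Je_j}\varphi$ for an orthonormal frame $e_j$ of $L_i$. Using plane waves for $\varphi$, we can make $f_2-f_1$ any trigonometric polynomial, up to a constant, on a circle of intersection. Choose one with a minimum of the form $y^{2k}$, and remove the lower order Taylor coefficients for small $\varepsilon>0$ by the implicit function theorem. This gives isolated type 1 points of any order.
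\end{exm}

\subsection{Relation to Thomas-Yau conjectures and earlier work}
In the conjectural picture of \cite{Thomas,ThomasYau,JoyceConj}, a Floer class of degree one defines an extension of $L_1$ by $L_2$, which should contain a sLag on the stable locus. Transversality plays no role in this prediction. Our results confirm it for the intersections above, and show that the sLag is smooth even when $K$ is not. For recent progress on these conjectures on K3 surfaces, by quite different methods, see \cite{StoppaK3}.

Salur \cite{Salur} considered gluing along an orthogonal self-intersection curve of a sLag threefold. Ye \cite{Ye} used Lawlor necks of slowly varying size to construct local singular sLags with cylindrical tangent cones. The logarithmic behaviour of necks along a line in $\C^3$ is central to Li's work \cite{Li} on uniqueness of tangent cones.

\begin{rmk}
We do not treat tangencies, or intersections of codimension two other than isolated points on threefolds. We also make no claim about uniqueness or smooth dependence on $s$. Lemma \ref{FluxLem} shows that $\hat\theta^s_1>\hat\theta^s_2$ is necessary for a smoothing of the shape we construct.
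\end{rmk}

\subsection{Outline}
Near $K$ the two sLags are graphs of $\mp dF$ with $F\geq0$, and the smoothing folds them together over the boundary of a domain close to $\{F<\lambda\}$. The size of the neck at a boundary point is about $|\nabla F|$. The main difficulty is that thick parts of the neck can move thin parts by much more than their size. So one cannot expect the solution to be a small graph over a fixed approximate solution.

For Theorem \ref{MainThm} we let the approximate solution, and the weighted norms, depend on the unknown. The key estimate is Proposition \ref{KeyProp}, which shows that the unknown boundary stays smooth. It combines the \L ojasiewicz inequality with the almost convexity of non-negative functions, familiar from Fefferman-Phong \cite{FP}.

For Theorem \ref{ThreeThm} the profile of the neck is determined by an integral equation of the kind found in slender body theory \cite{Tuck}. We solve it approximately by an optimally truncated iteration, as in \cite{Neishtadt}, and let the two tips of the neck move. The barrier argument along the axis is in the spirit of Sz\'ekelyhidi's non-concentration estimates \cite{Szekelyhidi}.

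\section{Lagrangians with a fold}\label{FoldSec}

\subsection{Conventions and charts}
Put $L_-=L_1$ and $L_+=L_2$. Rotate $\Omega^s$ so that $\int_{L_1+L_2}\Omega^s>0$. By \eqref{Stable},
\begin{equation*}
\varsigma(s):=\Imm\int_{L_1}\Omega^s=-\Imm\int_{L_2}\Omega^s\approx s .
\end{equation*}
Let $\theta\in\R/\pi\Z$ be the argument of $\Omega^s$ on a Lagrangian plane. We must solve $\theta=0$. A $C^{1,\alpha}$ Lagrangian solving this equation is smooth. For $s=0$, the linearisation of $\theta$ on exact graphs over $L_\pm$ is a weighted Laplacian $\Delta_\pm$, self-adjoint for the measure $\Rea\Omega^0$.

Write $\jb t=(1+t^2)^{1/2}$. Fix $\alpha\in(0,1)$ and an even cutoff $0\leq\chi\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Given a Lipschitz scale function $r>0$ and a weight $\fw$, let $\|f\|_{k,\fw}$ be the supremum over $x$ of $\fw(x)^{-1}$ times the $C^{k,\alpha}$ norm of $f$ on $B(x,cr(x))$, computed after rescaling lengths by $r(x)^{-1}$. Here $c$ is a fixed small constant. An estimate holds \emph{with derivatives} if it holds in these rescaled norms.

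\begin{lemma}\label{ChartLem}
Let $K$ be of type 1. A neighbourhood of $K$ in $M$ is symplectomorphic to an open subset of $T^*O$, for a Riemannian manifold $O\supset K$, in such a way that $L_\pm$ is the graph of $\pm dF$ and $F\geq0$ vanishes exactly on $K$. At each point of $K$ the splitting $TO\oplus T^*O$ is the standard $\R^n\oplus\ii\R^n$, and $\nabla^2F=H:=\diag(H_j)$ with $H_j=\tan(\phi_j/2)$. For some $\delta>0$,
\begin{equation}\label{Loj}
F^{1-\delta}\lesssim|\nabla F|\lesssim F^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The angles are continuous on $K$: if one of them tended to $\pi$, all angles would vanish at the limit point. So $\Pi_p$ extends smoothly near $K$, and Weinstein's theorem gives a cotangent neighbourhood of $L_1$ with fibres tangent to $J^0\Pi_p$ along $K$.

Consider two charts at $p$ as in Definition \ref{TypeDef}. Regard the two potentials as functions of $z\in L_2$ vanishing at $p$. Their gradients are comparable to $\dist(z,L_1)$. Their difference is the symplectic area of the triangle formed by $z$ and its two projections to $L_1$, which is $o(\dist(z,L_1)^2)$. The upper bound in \eqref{Loj} holds for any non-negative $C^2$ function. So if one potential is non-negative, the two are comparable.

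The $L_i$ are real analytic by elliptic regularity, so one of the charts can be taken analytic. The lower bound in \eqref{Loj} is then the \L ojasiewicz gradient inequality \cite{Loj}. It shows that the local potentials vanish on $K$, so they patch to a function $2F$. Translate the fibres by $-dF$, and give $O$ the metric of the new zero section.
\end{proof}

We regard $O$ as a subset of both $L_+$ and $L_-$. We extend its metric to $L_\pm$, and the fibres of $T^*O$ to cotangent neighbourhoods of $L_\pm$.

\subsection{Model necks}
Let $a_j\geq0$ with $\sum a_j=1$, at least two of them being $\geq a_*>0$. Define
\begin{gather*}
\kappa=|t|\Big(\prod_j(1+a_jt^2)-1\Big)^{-1/2},\qquad \psi_j=\int_0^t\frac{a_j\kappa(\tau)}{1+a_j\tau^2}\,d\tau,\\
m_j=\frac1{(1+a_jt^2)\cos^2\psi_j},\qquad e_j=\cos\psi_j\,(t\cos\psi_j-\kappa\sin\psi_j).
\end{gather*}
The map $a\mapsto\phi=2\psi(\infty)$ is a bijection from each open face of the simplex $\{\sum a_j=1\}$ to the corresponding face of $\{\sum\phi_j=\pi\}$, see \cite{Lawlor} and \cite{JoyceV}, Example 6.11. It is continuous by dominated convergence, hence a homeomorphism. So the angles determine a continuous field of matrices $\diag(a_j)$ on $K$.

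Differentiation gives
\begin{equation}\label{ODE}
(\tan\psi_j)'=\kappa a_jm_j,\qquad(1/m_j)'=2a_je_j,\qquad\sum\psi_j=\arg(\kappa+\ii t).
\end{equation}
Thus $e_j=\cos\psi_j\,(t^2+\kappa^2)^{1/2}\sin\big(\sum_{i\neq j}\psi_i\big)$. With constants depending on $a_*$,
\begin{equation}\label{Sizes}
e_j/t\approx1,\qquad m_j\approx(1+a_jt^2)^{-1},
\end{equation}
and $m_j$ decreases in $|t|$. For $|t|\geq1$ each derivative of $\kappa$, $m_j$ or $e_j$ gains a factor $|t|^{-1}$.

Given a polynomial $f_0$ on $\R^n$ with Hessian $\diag(a_j)$, there is by \eqref{ODE} a family of polynomials $f_t$, even in $t$, with
\begin{equation}\label{Model}
\partial_jf_t=m_j\,\partial_jf_0,\qquad\partial_tf_t=-\sum e_j(\partial_jf_t)^2 .
\end{equation}
Put $S=\int_0^t\kappa f_\tau\,d\tau$. The corresponding \emph{model neck} is the embedded Lagrangian
\begin{equation*}
\{x+\ii\nabla_xS(x,t): f_t(x)=0,\ \nabla f_0(x)\neq0\}\subset\C^n .
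\end{equation*}
We use the volume form $-\ii\,dz_1\wedge\dots\wedge dz_n$. Up to a positive factor this is $\Omega^0$ at points of $K$. For $t\neq0$ the tangent plane of the neck is the graph of
\begin{equation}\label{ModelPlane}
\diag(\tan\psi_j)+\frac{\kappa\,\nabla f_t\otimes\nabla f_t}{\sum e_j(\partial_jf_t)^2}.
\end{equation}

\begin{lemma}\label{ModelLem}
Model necks satisfy $\theta=0$. Suppose that three of the $a_j$ are $\geq a_*$, and let $1<b<3/2$ and $T>0$. On the part $|t|<T$ of a model neck define
\begin{gather*}
Y_\tau=(\tau^2-t^2)\sum_j\frac{m_j(t)(\partial_jf_0)^2}{1+a_j\tau^2},\\
W=\int_{|t|}^T\frac{\tau\,Y_\tau\,d\tau}{(1+a_*\tau^2)^b}+\frac{(1+a_*T^2)^{1-b}}{2a_*}\,Y_T .
\end{gather*}
Then $\Delta W\leq-(3/b-2)(1+a_*t^2)^{-b}$.
\end{lemma}

\begin{proof}
Both claims are pointwise and continuous in $(a,t,\nabla f_0)$. So we may assume that all $a_j>0$, that $t>0$, and that $f_0=\frac12\sum a_jx_j^2-c$. The neck is then
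\begin{equation*}
z_j=e^{\ii\psi_j}(1+a_jt^2)^{1/2}y_j,\qquad\sum a_jy_j^2=2c,
\end{equation*}
which is Lawlor's sLag \cite{Lawlor}. On it $Y_\tau=2c-\sum a_j|z_j|^2/(1+a_j\tau^2)$. Since $\Delta|z_j|^2=2$ on a minimal Lagrangian, $\Delta Y_\tau\leq-6a_*/(1+a_*\tau^2)$. Bounding the gradient by the ambient one gives $|\nabla Y_\tau|^2\leq2\tau^{-1}\partial_\tau Y_\tau$.

As $Y_t=0$, the variable endpoint of the integral contributes to $\Delta W$ the term
\begin{equation*}
t(1+a_*t^2)^{-b}\,\frac{|\nabla Y_\tau|^2}{\partial_\tau Y_\tau}\Big|_{\tau=t}\leq2(1+a_*t^2)^{-b}.
\end{equation*}
The other terms are at most $-\frac3b\big[(1+a_*t^2)^{-b}-(1+a_*T^2)^{-b}\big]-3(1+a_*T^2)^{-b}$.
\end{proof}

\subsection{Deformations and flux}\label{DefSec}
Our approximate solutions $N$ will be \emph{folded over a domain $D\subset O$, at a scale $r$}, in the following sense. They consist of two sheets $N^\pm$, which are graphs over $L_\pm\setminus\overline D$, joined along a fold over $\partial D$. Near the fold, $N$ is the image of $\cC=\{f_t(x)=0\}$ under $(x,t)\mapsto(x,d_xS)$, where $\partial_tS$ is a positive multiple of $f_t$ and $\pm t>0$ on $N^\pm$. Around each point with $|t|\leq3$, after rescaling by $r^{-1}$ and subtracting a constant from $S$, these data are $C^{4,\alpha}$ close to those of a model neck. Elsewhere the sheets have bounded slope, with derivatives.

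A function $u$ on $N$ with $\nabla u/r$ small, with derivatives, defines a Lagrangian $N_u$. Away from $\{|t|<1\}$ we add $du$ to the graph. For $|t|\leq2$ we use the generating function $S+u\circ\pi$. Here $\pi$ is the projection to $\cC$ along the vector field $\chi(4t)\nabla f_t-t\partial_t$, which is transverse to $\cC$ by \eqref{Sizes} and \eqref{Model}. The two definitions agree on the overlap. The phase of $N_u$, pulled back to $N$, is
\begin{equation*}
\Theta(u)=\theta|_N+\cD u+Q(u).
\end{equation*}
The operator $\cD$ is uniformly elliptic at scale $r$ and kills constants. On a model neck it is the Laplacian, since $\theta$ is constant there. The remainder $Q$ satisfies the usual quadratic $C^\alpha$ estimates in terms of $\nabla u/r$ and $\nabla^2u$. We will write $N^\pm_u$ for the images of the two sheets.

\begin{lemma}\label{FluxLem}
We have $\int_{N_u^\pm}\Imm\Omega^s=\pm(\mathfrak f-\varsigma(s))$, where $\mathfrak f\approx\vol(D)$. The same holds after a $C^1$-small ambient isotopy.
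\end{lemma}

\begin{proof}
The fold of $N_u$ is a displacement of $\partial D\subset O$ which is $C^1$-small at scale $r$. Using a partition of unity at that scale, extend it to a $C^1$-small displacement $\widetilde D$ of $D$. Orient $O$ like $L_+$. Then $N_u^\pm\pm\widetilde D$ is homologous to $L_\pm$. On $\widetilde D$ the form $-\Imm\Omega^s$ is comparable to the volume form, and we take $\mathfrak f=-\int_{\widetilde D}\Imm\Omega^s$.
\end{proof}

\section{Construction of approximate solutions}\label{ApproxSec}

Assume the hypotheses of Theorem \ref{MainThm}. At each point of $K$ three of the $a_j$ are $\geq a_*>0$, so $\kappa\lesssim\jb t^{-2}$. Fix $b\in(1,3/2)$ with
\begin{equation}\label{bChoice}
\tfrac14+\tfrac b2>1-\delta .
\end{equation}
We will choose, in this order, $R_0$ large, $\eta$ small, $R$ large, some smooth approximations and a smaller $O$, and finally $s$ small. Implicit constants are independent of these choices unless a subscript says otherwise. We write $o(1)$ for quantities that can be made arbitrarily small once $R_0,\eta,R$ are fixed. Statements about $O$ are understood to hold on a slightly larger set.

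\subsection{The functions $\Phi_t$}
Let $\chi_R=\chi(t/R)$. At each point of $K$ put
\begin{gather*}
c_R=\int_0^\infty\chi_R\kappa,\qquad k=\frac{\kappa}{c_R},\qquad\bar m_j=\int_0^\infty\chi_Rk\,m_j,\\
T_t=\diag\Big(\frac{\bar m_j-m_j}{\bar m_jH_j}\Big),\qquad d_j=\frac{\int_0^\infty\kappa m_j}{\int_0^\infty\chi_R\kappa m_j}.
\end{gather*}
The field $T_t$ extends continuously to $a_j=0$, because $H_j/a_j=\int_0^\infty\kappa m_j$ and $(1-m_j)/a_j=2m_j\int_0^te_j$. We have $c_R\approx\bar m_j\approx1$ and
\begin{gather}
0\leq d_j-1\lesssim R^{-1},\qquad a_j(d_j-1)\lesssim R^{-3},\label{dBound}\\
\int_0^\infty\chi_Rk=1,\qquad\int_0^\infty\chi_Rk\,T_t=0.\label{Normal}
\end{gather}
Replace $k$ and $T_t$ by smooth fields on $O\times[-4R,4R]$, even in $t$, which satisfy \eqref{Normal} and agree with the given ones on $K$ up to $o(1)$, together with as many $t$-derivatives as needed. Define
\begin{equation*}
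\Phi_t=F-\tfrac12T_t(\nabla F,\nabla F),\qquad q(x,t)=|\nabla\Phi_t(x)|,\qquad\hat r(x,t)=\jb t^2q(x,t).
\end{equation*}
In the eigenframe at a nearest point of $K$ we have $|\nabla\Phi_0|\approx|\nabla F|$ and
\begin{equation}\label{PhiModel}
\begin{gathered}
\partial_j\Phi_t=m_j\partial_j\Phi_0+o(q),\qquad\nabla^2\Phi_t=\diag(c_Rd_ja_jm_j)+o(1),\\
\partial_t\Phi_t=-(1+o(1))\sum_j(c_Rd_j)^{-1}e_j(\partial_j\Phi_t)^2 .
\end{gathered}
\end{equation}
So $\Phi_t/c_R$ nearly satisfies \eqref{Model}. In particular $-\partial_t\Phi_t\approx tq^2$ and $|\nabla^2\Phi_t|\lesssim\jb t^{-2}$, and $\hat r$ is uniformly Lipschitz in $x$. On a box of size $c\hat r\times c\jb t$ around $(x,t)$, the function $(\Phi-\Phi_t(x))/(q\hat r)$ has bounded rescaled derivatives. For $0\leq t\leq\tau$ and fixed $x$,
\begin{equation}\label{Mono}
q(\tau)\lesssim q(t),\qquad|\nabla F|\lesssim\hat r(t)\lesssim\hat r(\tau),\qquad0\leq\Phi_t-\Phi_\tau\lesssim q(t)\,\hat r(\tau).
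\end{equation}
The last inequality uses $\int_t^\tau e_jm_j^2=m_j(t)m_j(\tau)\int_t^\tau e_j$, a consequence of \eqref{ODE}.

\begin{lemma}\label{ConvexLem}
We have $\Phi_t\approx_RF$ and $q\gtrsim_RF^{1-\delta}$ on $O$. If $x,y\in O$ and $|x-y|\leq\varrho$, then
\begin{equation*}
\Phi_t(y)\geq\Phi_t(x)-q(x,t)\varrho-\varrho^2\epsilon_x(\varrho),\qquad\epsilon_x(\varrho):=C_R\min\Big(F(x)^{1/2},\frac{F(x)}{\varrho^2}\Big).
\end{equation*}
\end{lemma}

\begin{proof}
At a point of $K$ we have $HT_t<1$. So there is a diagonal $T'$ with $T'-\frac12HT'^2>\frac12T_t$. Expanding $F(x-T'\nabla F)\geq0$ gives $\Phi_t\gtrsim_R|\nabla F|^2$ nearby, and by compactness on $O$. The first two claims now follow from \eqref{Loj}.

For the last, put $\varepsilon=\Phi_t(x)$. As $\Phi_t\geq0$, we may assume $|x-y|\leq\varepsilon^{1/4}$ and $\Phi_t(y)\leq\varepsilon$. Let $\varphi$ be the restriction of $\Phi_t$ to the geodesic through $x$ and $y$, and let $\bar\varphi$ be its maximum between them. From
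\begin{equation*}
0\leq\varphi(\cdot+l)+\varphi(\cdot-l)\leq2\varphi+l^2\varphi''+C_Rl^4,\qquad l=\bar\varphi^{1/4},
\end{equation*}
we get $\varphi''\geq-C_R\bar\varphi^{1/2}$. Hence $\bar\varphi\leq\varepsilon+C_R\bar\varphi^{1/2}\varepsilon^{1/2}$, so $\bar\varphi\lesssim_R\varepsilon$. Taylor's formula gives the claim.
\end{proof}

\subsection{Unknowns and weights}
The unknowns are a number $\lambda$, with $s^{2/3}\lesssim\lambda=o(1)$, and a pair $\sigma=(\sigma_+,\sigma_-)$ with $\sigma_\pm\in C^{2,\alpha}(L_\pm)$. They determine constants $\gamma_\pm$ and functions $v_\pm$ of mean zero by
\begin{equation*}
\Delta_\pm v_\pm=\sigma_\pm+\gamma_\pm .
\end{equation*}
On $O$ write $v_\pm=v_0\pm w$. Suppose $|w|\leq\lambda/2$, and set
\begin{equation*}
\cC=\{(x,t)\in O\times[-3R,3R]:\Phi_t+w=\lambda\},\qquad D=\{\Phi_0+w<\lambda\}.
\end{equation*}
The set $\cC$ is compact. We do not yet know that it is smooth. For $x\in L_\pm$ and $\varrho\geq0$ define
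\begin{equation*}
r(x)=\min_{(y,\tau)\in\cC}\big(\hat r(y,\tau)+|x-y|\big),\qquad\mu(x,\varrho)=\max_{(y,\tau)\in\cC}\frac{\jb\tau^2q(y,\tau)^2}{(\varrho+\hat r(y,\tau)+|x-y|)^2},
\end{equation*}
and $\fm(x,\varrho)=\min(\mu(x,\varrho),R_0^{-2})^b$. We omit $\varrho$ when it is zero. On $O$ the distances of $L_+$ and $L_-$ are comparable, and we do not distinguish them.

The following properties are immediate. The function $r$ is $1$-Lipschitz and $\mu\leq1$. As $\varrho$ grows, $\mu(x,\varrho)$ decreases and $\varrho^2\mu(x,\varrho)$ increases. We have $\mu(x,\varrho)\approx\mu(x)$ for $\varrho\lesssim r(x)$. Finally $\mu(x,\varrho)\approx\mu(x',\varrho)$ if $|x-x'|\lesssim\varrho$ or $|x-x'|\leq r(x)/2$.

Moving a distance $c\hat r(y,\tau)$ from $y$ down the gradient of $\Phi_\tau$, we find a point $y'$ with
\begin{equation}\label{Descent}
|y'-y|\leq\hat r(y,\tau),\qquad\Phi_\tau(y')\leq\Phi_\tau(y)-c'\jb\tau^2q(y,\tau)^2 .
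\end{equation}
Since $\Phi_\tau\geq0$, this shows $\varrho^2\mu(x,\varrho)\lesssim\lambda$. If we leave $K$ in an eigendirection with $a_j\geq a_*$, we meet $\cC\cap\{t=0\}$ at a point where $q\approx\lambda^{1/2}$. So $\cC\neq\emptyset$ and $\mu\gtrsim\lambda$ everywhere.

Extend $|\nabla F|$ to a fixed Lipschitz function $\rho$ on $L_\pm$, positive off $K$. By \eqref{Mono} we have $r\gtrsim\rho$, so $\mu(z)\lesssim\mu(x,\varrho)(1+\varrho/\rho(z))^2$ on $B(x,\varrho)$. Near $K$ three components of $\nabla F$ are part of a coordinate system, and $2b<3$. Therefore
\begin{equation}\label{Average}
\int_{B(x,\varrho)}\fm\lesssim\varrho^n\,\fm(x,\varrho).
\end{equation}

\begin{definition}
The pair $(\sigma,\lambda)$ is \emph{admissible} if $|w|\leq\lambda/2$ and $\|\sigma_\pm\|_{2,\fm}\leq\eta$, where the scale $r$ and the weight $\fm$ are those defined by $(\sigma,\lambda)$ itself.
\end{definition}

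Fix an admissible pair for the rest of this Section. Sums over $\varrho$ run over dyadic numbers up to a fixed multiple of the diameter. Put $\Gamma(x)=\sum_\varrho\varrho\,\mu(x,\varrho)^b$.

\begin{lemma}\label{PotLem}
We have $|v_\pm|\lesssim\eta\lambda$, $|\gamma_\pm|\lesssim\eta\lambda^b$, and
\begin{align}
|\nabla v_\pm(x)|&\lesssim\eta\sum_\varrho\varrho\,\fm(x,\varrho),\label{Grad}\\
|\nabla v_\pm(x)|+|\nabla^2v_\pm(x)|&\lesssim\eta\sum_{\varrho\geq r(x)}\mu(x,\varrho)^b\quad\text{with derivatives},\label{Hess}\\
\osc_{B(x,\varrho)}v_\pm&\lesssim\eta\big(\varrho^2\mu(x,\varrho)+\varrho\,\Gamma(x)\big).\label{Osc}
\end{align}
\end{lemma}

\begin{proof}
The Green function of $\Delta_\pm$ satisfies $|\nabla^jG|\lesssim|x-y|^{2-n-j}$. Decompose into dyadic annuli and use \eqref{Average}, with Schauder estimates on $B(x,cr(x))$. This gives \eqref{Grad}, \eqref{Hess} and the bound on $\gamma_\pm$.

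In \eqref{Osc}, the part of $\sigma_\pm$ outside $B(x,2\varrho)$ gives the second term. The part inside has, at $z\in B(x,\varrho)$, a potential bounded by
\begin{equation*}
C\eta\sum_{\varrho'\lesssim\varrho}\varrho'^2\mu(z,\varrho')^b\lesssim\eta\sum_{\varrho'}\varrho'^2\min\Big(1,\frac{\varrho^2\mu(x,\varrho)}{\varrho'^2}\Big)^b\lesssim\eta\varrho^2\mu(x,\varrho),
\end{equation*}
because $b>1$. Taking $\varrho$ to be the diameter gives $|v_\pm|\lesssim\eta\lambda$.
\end{proof}

\subsection{Smoothness of the boundary}
\begin{prop}\label{KeyProp}
Let $(x,t)\in O\times[-3R,3R]$ satisfy $\Phi_t(x)+w(x)\geq\lambda$, and put $q=q(x,t)$. Then
\begin{equation*}
\mu(x,\varrho)\lesssim q/\varrho+\epsilon_x(\varrho),\qquad\Gamma(x)\lesssim q,\qquad|\nabla v_\pm(x)|\lesssim\eta'q,
\end{equation*}
where $\eta'=\eta R_0^{2-2b}$.
\end{prop}

\begin{proof}
Let $(y,\tau)\in\cC$ and $l=\hat r(y,\tau)+|x-y|$. We may assume $t,\tau\geq0$. Put $t'=\max(t,\tau)$. Since $\hat r(x,\tau)\lesssim l$, \eqref{Mono} gives $\Phi_{t'}(x)\geq\Phi_t(x)-Cql$ and $q(x,t')\lesssim q$. For $y'$ as in \eqref{Descent}, Lemma \ref{ConvexLem} gives
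\begin{equation*}
\Phi_\tau(y')\geq\Phi_{t'}(y')\geq\Phi_t(x)-Cql-l^2\epsilon_x(l).
\end{equation*}
Also $\Phi_\tau(y)-\Phi_t(x)\leq w(x)-w(y)$. By \eqref{Descent} and \eqref{Osc},
\begin{equation*}
\jb\tau^2q(y,\tau)^2\lesssim(q+\eta\Gamma(x))\,l+l^2\epsilon_x(l)+\eta\,l^2\mu(x,l).
\end{equation*}
Divide by $(\varrho+l)^2$. By monotonicity $l^2\mu(x,l)\leq(\varrho+l)^2\mu(x,\varrho)$, and likewise for $\epsilon_x$. Maximise over $\cC$ and absorb the last term, to get
\begin{equation*}
\mu(x,\varrho)\lesssim(q+\eta\Gamma(x))/\varrho+\epsilon_x(\varrho).
\end{equation*}
By \eqref{bChoice} and Lemma \ref{ConvexLem},
\begin{equation*}
\sum_\varrho\varrho\,\epsilon_x(\varrho)^b\lesssim_RF(x)^{1/4+b/2}=o(q).
\end{equation*}
Since $\mu\leq1$ and $b>1$, summation gives $\Gamma(x)\lesssim q+\eta\Gamma(x)$. This proves the first two claims. The third follows from \eqref{Grad} and $\sum_\varrho\varrho\min(q/\varrho,R_0^{-2})^b\lesssim qR_0^{2-2b}$.
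\end{proof}

In particular $|\nabla w|\leq q/2$ on $\cC$, so each slice $\{\Phi_t+w=\lambda\}$ is a regular level set. Call $x\in L_\pm$ \emph{outer} if $x\notin O$ or $\Phi_{3R}(x)+w(x)>\lambda$. Every other point outside $D$ has a unique $t\geq0$ with $(x,t)\in\cC$.

\begin{cor}\label{WeightCor}
\begin{enumerate}
\item[$(i)$] For $(x,t)\in\cC$ we have $r(x)\approx\hat r(x,t)$ and $\mu(x)\approx\jb t^{-2}$. Moreover $|\nabla v_\pm|\lesssim\eta'q$ there, with derivatives up to $C^{3,\alpha}$.
\item[$(ii)$] At outer points $\mu\lesssim R^{-2}$, and $|\nabla v_\pm|+|\nabla^2v_\pm|\lesssim\eta\mu^{b/2}$ with derivatives.
\end{enumerate}
\end{cor}

\begin{proof}
$(i)$ Clearly $r\leq\hat r$ and $\mu\geq\jb t^{-2}$. Take $(y,\tau)\in\cC$ and $l$ as above. If $\jb\tau\geq\jb t/2$ then $\hat r(x,t)\lesssim\hat r(x,\tau)\lesssim l$. Otherwise suppose $|x-y|\leq\varepsilon\hat r(x,t)$. Using $-\partial_t\Phi\approx tq^2$, then \eqref{Osc} and Proposition \ref{KeyProp}, we find
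\begin{equation*}
q\hat r\lesssim\Phi_\tau(y)-\Phi_t(y)=\Phi_t(x)-\Phi_t(y)+w(x)-w(y)\lesssim(\varepsilon+\eta)q\hat r .
\end{equation*}
This is false for small $\varepsilon$ and $\eta$. So $r\approx\hat r$, and $\mu(x)\approx\mu(x,r)\lesssim\jb t^{-2}$. The right side of \eqref{Grad} varies by a bounded factor on $B(x,r/2)$, and $\eta\fm\leq\eta'\mu$. Schauder estimates give the last claim.

$(ii)$ A minimising geodesic from an outer point $x$ to $y$, where $(y,\tau)\in\cC$, passes through some $x'$ with $(x',3R)\in\cC$. The contribution of $(y,\tau)$ to $\mu(x)$ is at most $\mu(x')\approx R^{-2}$. For $x\in O$, apply Proposition \ref{KeyProp} with $t=0$. As $r(x)\gtrsim q(x,0)\gtrsim F(x)^{1-\delta}$,
\begin{equation*}
\sum_{\varrho\geq r(x)}\mu(x,\varrho)^{b/2}\lesssim1+C_RF(x)^{b/4}|\log F(x)|\lesssim1 .
\end{equation*}
For $x\notin O$ the same bound follows from $\mu(x,\varrho)\lesssim\lambda/\varrho^2$. Now use \eqref{Hess}.
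\end{proof}

\subsection{Lagrangian phase angle}
Set
\begin{equation*}
S(x,t)=v_0(x)+\int_0^t\chi_Rk\,(\Phi_\tau+w-\lambda)\,d\tau .
\end{equation*}
By \eqref{Normal}, $S=v_\pm\pm(F-\lambda)$ for $\pm t\geq2R$. So $\{(x,d_xS):(x,t)\in\cC\}$ joins the graphs of $dv_\pm$ over the outer points of $L_\pm$ to form a closed, connected, immersed Lagrangian $N$. By \eqref{PhiModel} and Corollary \ref{WeightCor}, it is folded over $D$ at scale $r$. Cutoff functions of $t$ are extended by constants to the outer points. Put $\chi_*=1-\chi(t)$.

\begin{prop}\label{PhaseProp}
The function $E=\theta|_N-\chi_*(\sigma_\pm+\gamma_\pm)$ satisfies
\begin{equation*}
\|E\|_{0,\mu^b}\lesssim\eta'+\eta^2+R^{2b-3}+o(1).
\end{equation*}
\end{prop}

\begin{proof}
At outer points $\theta=\Delta_\pm v_\pm+O(|\nabla v_\pm|^2+|\nabla^2v_\pm|^2)+O(s)$. Use Corollary \ref{WeightCor} $(ii)$ and $s\lesssim\lambda^{3/2}=o(\mu^b)$.

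On $\cC$ we may replace $\Omega^s$ by the flat form at a nearest point of $K$, and drop the $x$-derivatives of $k$, with an error $o(1)$. For $t\neq0$ the tangent plane is then the graph of
\begin{equation}\label{Plane}
\nabla^2v_0+h\nabla^2w+B_t-\chi_Rk\,\frac{\nabla(\Phi_t+w)\otimes\nabla(\Phi_t+w)}{\partial_t\Phi_t},
\end{equation}
where $h=\int_0^t\chi_Rk$ and $B_t=\diag\big(d_j\int_0^t\chi_R\kappa a_jm_j\big)$. This plane extends smoothly across $t=0$. For $\pm t\geq1$ we have $|h\mp1|\lesssim|t|^{-1}$, and both $B_t\mp H$ and the last term of \eqref{Plane} are $O(|t|^{-3})$.

First delete the terms containing $v_0$ and $w$. If we also replace $d_j$ and $\chi_R$ by $1$, then by \eqref{PhiModel} we get a plane of the form \eqref{ModelPlane}, which has phase zero. By \eqref{dBound} this replacement changes the phase by $O(R^{-3}+R^{-1}\jb t^{-3})$, which is $O(R^{2b-3}\jb t^{-2b})$.

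Now restore those terms. We have $|\nabla w|\lesssim\eta'|\nabla\Phi_t|$ and $|\nabla^2v_\pm|\lesssim\eta'\jb t^{-2}$. For $\pm t\geq1$, \eqref{Plane} changes by $\nabla^2v_\pm+O(\eta'|t|^{-3})$, so the phase changes by $\Delta_\pm v_\pm+O(\eta'|t|^{-3})+o(1)$. For $|t|\leq2$, both the change in phase and $\sigma_\pm+\gamma_\pm$ are $O(\eta')$. Each factor above obeys its bound with derivatives, so the estimates hold in $C^\alpha$.
\end{proof}

\section{Proof of the smoothing theorem}\label{ProofSec}

\subsection{A modified equation}
Let $\tilde r\approx r$ be obtained by mollifying $r$ at its own scale. For a constant $\Lambda$ put
\begin{equation*}
V=\Lambda\,\tilde r^{-2}\big(1-\chi(t/R_0)\big).
\end{equation*}
We first solve on $N$ the equation
\begin{equation}\label{Modified}
\Theta(u)=Vu+\chi_*(\sigma_\pm+\gamma_\pm).
\end{equation}
The term $Vu$ stops distant parts of the neck from interacting. It vanishes for $|t|\leq R_0$, so we can regard it as a pair of functions on $L_\pm$.

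\begin{prop}\label{ModProp}
For a suitable $\Lambda$ independent of $R_0$, equation \eqref{Modified} has a unique small solution. It satisfies $\|u\|_{2,r^2\mu^b}\lesssim_{R_0}\eta$ and
\begin{equation}\label{Gain}
\|Vu\|_{2,\fm}\lesssim\eta R_0^{2-2b}+C_{R_0}\eta^2+R^{2b-3}+o(1).
\end{equation}
\end{prop}

\begin{proof}
The function $W$ of Lemma \ref{ModelLem}, with $T=4R_0$, is a positive definite quadratic form in $\nabla f_0$. Its coefficients are smooth in $t$ and continuous on $K$. Approximate them smoothly on $O$ and evaluate on $\nabla\Phi_0/c_R$. This defines a function $W$ on $N\cap\{|t|\leq3R_0\}$.

Fix $R_0$ and let $\eta$, $R^{-1}$ and the $o(1)$ terms tend to zero. Around any sequence of points of this region, the rescalings of $N$, $\cD$ and $W$ subconverge to a model neck, its Laplacian and the function of Lemma \ref{ModelLem}. So we may assume that $\cD W\leq-c\mu^b$, with $c$ independent of $R_0$.

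For $R_0/2\leq|t|\leq3R_0$ we have $W\approx R_0^{4-2b}q^2\approx r^2\mu^b$, with derivatives, uniformly in $R_0$. For smaller $|t|$ we have $W\approx_{R_0}r^2\mu^b$. Let $\fw$ equal $W$ for $|t|\leq2R_0$, and interpolate over $2R_0\leq|t|\leq3R_0$ to a mollification of $r^2\mu^b$. Outside $\{|t|\leq2R_0\}$ we have $|\cD\fw|\lesssim\fw/r^2$ and $V\approx\Lambda/r^2$. So for large $\Lambda$,
\begin{equation*}
(\cD-V)\fw\leq-c\mu^b\quad\text{on }N.
\end{equation*}

By the maximum principle $\cD-V$ is invertible, and $(\cD-V)u=f$ implies $|u|\lesssim\|f\|_{0,\mu^b}\,\fw$. Schauder estimates give $\|u\|_{2,r^2\mu^b}\lesssim_{R_0}\|f\|_{0,\mu^b}$. Near the support of $V$ the constant is independent of $R_0$, and $\fm\approx\mu^b$ there by Corollary \ref{WeightCor}. Hence $\|Vu\|_{2,\fm}\lesssim\|f\|_{0,\mu^b}$.

Equation \eqref{Modified} reads $(\cD-V)u=-E-Q(u)$. Since $\mu\leq1$, the map $Q$ satisfies quadratic estimates from $\|\cdot\|_{2,r^2\mu^b}$ to $\|\cdot\|_{0,\mu^b}$. The claims follow from Proposition \ref{PhaseProp} and the contraction principle.
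\end{proof}

\subsection{The fixed point}
\begin{proof}[Proof of Theorem \ref{MainThm}]
We have $\vol\{\Phi_0<\lambda/2\}\leq\vol(D)\lesssim\lambda^{3/2}$. Take $\lambda_1=cs^{2/3}$ with $c$ small, and let $\lambda_2\to0$ slowly enough as $s\to0$. Then the number $\mathfrak f$ of Lemma \ref{FluxLem} satisfies
\begin{equation}\label{Ends}
\mathfrak f<\varsigma(s)\ \text{ if }\lambda=\lambda_1,\qquad\mathfrak f>\varsigma(s)\ \text{ if }\lambda=\lambda_2 .
\end{equation}
Fix $s$, and let $\cA$ be the set of admissible pairs in $C^{2,\alpha}(L_+\sqcup L_-)\times[\lambda_1,\lambda_2]$.

The set $\cA$ is closed. Indeed in a limit $\cC$ can only grow, so $r$ can only decrease and $\fm$ can only increase. Near a point of $\cA$ the slices of $\cC$ are regular, by Proposition \ref{KeyProp}, so $\cC$, $r$ and $\fm$ vary continuously. Also $|w|\leq\lambda/4$ on $\cA$, by Lemma \ref{PotLem}. So there is an absolute constant $c_1>0$ such that admissible pairs with $\|\sigma\|_{2,\fm}\leq c_1\eta$ are interior points of $\cA$.

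Define $\cG(\sigma,\lambda)=-Vu$ on $\cA$, with $u$ as in Proposition \ref{ModProp}. For fixed $s$ the scale $r$ is bounded below, so elliptic regularity bounds $\cG$ in $C^{3}$. Thus $\cG$ has relatively compact image, and it is continuous by the uniqueness of $u$. Choose $R_0$, then $\eta$, then $R$, then the remaining data, so that \eqref{Gain} gives $\|\cG\|_{2,\fm}\leq c_1\eta$.

We now use the Leray-Schauder argument. The set
\begin{equation*}
Z=\{(\sigma,\lambda)\in\cA:\sigma=\tau\,\cG(\sigma,\lambda)\text{ for some }\tau\in[0,1]\}
\end{equation*}
is compact, lies in the interior of $\cA$, and contains every $(0,\lambda)$. Let $0\leq\zeta\leq1$ be continuous, equal to $1$ on $Z$ and to $0$ off the interior of $\cA$. Let $\operatorname{pr}$ be the nearest point projection from $\R$ to $[\lambda_1,\lambda_2]$. By Schauder's theorem, the map
\begin{equation*}
(\sigma,\lambda)\mapsto\big(\zeta\,\cG(\sigma,\lambda),\ \operatorname{pr}(\lambda-\gamma_+)\big)
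\end{equation*}
has a fixed point. It lies in $Z$, so $\zeta=1$ and $\sigma=-Vu$. Equation \eqref{Modified} becomes $\Theta(u)=\chi_*\gamma_\pm$.

By Lemma \ref{FluxLem}, both $\gamma_+$ and $-\gamma_-$ have the sign of $\mathfrak f-\varsigma(s)$. If $\gamma_+>0$ then $\lambda=\lambda_1$, and if $\gamma_+<0$ then $\lambda=\lambda_2$. Both contradict \eqref{Ends}. So $\gamma_\pm=0$, and $L^s=N_u$ is special Lagrangian.

It remains to check Definition \ref{SmoothDef}. On $\partial D$ we have $\langle\nabla F,\nabla(\Phi_0+w)\rangle>0$. So the gradient flow of $F$ gives an isotopy from $D$ to a small sublevel set of $F$, proving $(i)$.

Away from $K$, the functions $u$ and $v_\pm$ tend to zero in $C^{2,\alpha}$, and the convergence of $L^s$ is smooth by elliptic regularity. Since $\int_{L^s}\Rea\Omega^s\to\int_{L_1+L_2}\Rea\Omega^0$, no mass concentrates on $K$. This proves $(ii)$.

For $|t|\leq3$, $L^s$ is $C^1$-close at scale $r$ to an embedded model neck. Over the remaining points of $O\setminus D$, the two sheets differ by $2\int_0^{|t|}\chi_Rk\,\nabla\Phi_\tau\,d\tau$, or by $2\nabla F$ at outer points, plus an error. The main term has length $\approx|\nabla F|$, as one sees by pairing with $\nabla\Phi_0$. By Proposition \ref{KeyProp} we have $r\mu^b\lesssim\Gamma\lesssim|\nabla F|$, so the error is at most $(C_{R_0}\eta+o(1))|\nabla F|$. Hence $L^s$ is embedded over $O$, and $(iii)$ follows from $(ii)$.
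\end{proof}

\section{Threefolds}\label{ThreeSec}

Let $p$ be as in Theorem \ref{ThreeThm}. By Theorem \ref{MainThm} we may assume that $T_pL_1\cap T_pL_2$ is a line. By the splitting lemma and \eqref{Loj}, there are coordinates $P=(x_1,x_2,y)$ on $O$, orthonormal at $p$, with
\begin{equation*}
F=\tfrac12(H_1x_1^2+H_2x_2^2)+g(y),\qquad g=c_0y^{2k},\quad c_0>0,\ k\geq2 .
\end{equation*}
Let $\xi_1,\xi_2,\xi_3$ be the fibre coordinates and let $\theta_0$ be the phase for the flat structure in this chart. Put $X_j=(1+H_j^2)^{1/2}x_j$, so that the principal part of $\Delta_\pm$ at $p$ is the Euclidean Laplacian in $(X,y)$. The notation of Sections \ref{ApproxSec} and \ref{ProofSec} is no longer in force.

Now $a_3=0$ and $\kappa=(1+a_1a_2t^2)^{-1/2}$. With $\kappa_0=(a_1a_2)^{-1/2}$ and a constant $\kappa_1$, we have as $t\to\infty$
\begin{equation}\label{Expand}
\begin{gathered}
\int_0^t\kappa=\kappa_0\log t+\kappa_1+O(t^{-2}),\qquad\int_0^t\tau^2\kappa=\tfrac12\kappa_0t^2+O(\log t),\\
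\tan\psi_j=H_j-\tfrac12\kappa_0(1+H_j^2)t^{-2}+O(t^{-4}).
\end{gathered}
\end{equation}

The neck will surround a short segment $I=\{x=0,\ |y|\leq\ell\}$, with tips $P_1=(0,0,\ell)$ and $P_2=(0,0,-\ell)$. We write $f\lp f'$ if $|f|\leq C_\varepsilon\ell^{-\varepsilon}f'$ for every $\varepsilon>0$.

\subsection{The profile of the neck}
Put $C_0=2\exp(1+2\kappa_1/\kappa_0)$. For $A(y)=(\ell^2-y^2)\beta(y)$ and $\lambda\in\R$, define
\begin{gather*}
\cL A(y)=\Big(\int_y^\ell-\int_{-\ell}^y\Big)\frac{A(y')-A(y)}{y'-y}\,dy',\\
\cR=g-\lambda+\tfrac12\kappa_0\big(A\log(C_0/\beta)+\cL A\big).
\end{gather*}
Define a small number $\vartheta>0$ by $\kappa_0\vartheta^2\Lambda=2c_0\ell^{2k-2}$, where $\Lambda=\log(C_0/\vartheta^2)\approx|\log\ell|$.

\begin{lemma}\label{ProfileLem}
There are $c,\varepsilon_0\in(0,1)$ such that, for small $\ell$, we can find $\lambda$ and an even function $\beta\approx\vartheta^2$ on $|y|\leq(1+\varepsilon_0)\ell$ with
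\begin{equation*}
\ell^j|\beta^{(j)}|\lesssim_j\vartheta^2,\qquad\ell^j|\cR^{(j)}|\lesssim_j\ell^{2+c}\vartheta^2 .
\end{equation*}
They can be chosen continuously in $\ell$ on intervals whose endpoints have bounded ratio.
\end{lemma}

\begin{proof}
Put $\upsilon=y/\ell$ and $\beta=\vartheta^2B(\upsilon)$. Let $G_B=\cL((1-\upsilon^2)B)$, computed with $\ell=1$. Choosing $\lambda$ so that $\cR(\pm\ell)=0$, we get
\begin{gather*}
\cR=c_0\ell^{2k}(1-\upsilon^2)\big(B-B_0-\Lambda^{-1}\cK(B)\big),\\
B_0=\frac{1-\upsilon^{2k}}{1-\upsilon^2},\qquad\cK(B)=B\log B-\frac{G_B-G_B(1)}{1-\upsilon^2}.
\end{gather*}
Let $U_\varepsilon$ be the complex $\varepsilon$-neighbourhood of $[-1,1]$, and choose $\varepsilon_0$ so that $\Rea B_0\geq\frac12$ on $U_{3\varepsilon_0}$. Consider even holomorphic functions with $|B-B_0|\leq\frac14$. For $2\varepsilon_0\leq\varepsilon'<\varepsilon\leq3\varepsilon_0$, Cauchy's estimate shows that $\cK$ is Lipschitz from the sup norm on $U_\varepsilon$ to that on $U_{\varepsilon'}$, with constant $C/(\varepsilon-\varepsilon')$.

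Iterate $B_{j+1}=B_0+\Lambda^{-1}\cK(B_j)$. We have $|B_1-B_0|\lesssim\Lambda^{-1}$ on $U_{3\varepsilon_0}$. Take $J\approx\Lambda$ further steps, with $CJ/(\varepsilon_0\Lambda)\leq\frac12$, shrinking the domain by $\varepsilon_0/J$ each time. Then $|B_{J+1}-B_J|\lesssim2^{-J}\Lambda^{-1}$ on $U_{2\varepsilon_0}$. Take $B=B_J$, with the same $J$ on the whole interval of values of $\ell$.
\end{proof}

\subsection{The approximate solution}
Define
\begin{gather*}
\rho=\vartheta^2\ell,\qquad r=\rho+\dist(P,I),\qquad d=\rho+\min\big(\ell,\dist(P,\{P_1,P_2\})\big),\\
\mu=\rho d/r^2,\qquad R=\vartheta^{-1/2}.
\end{gather*}
We assume $s\approx\rho\ell^2$. Note that $\mu\gtrsim\vartheta^2$ for $|P|\lesssim\ell$, and $s\lesssim\ell\mu$ everywhere.

The \emph{inner part} of $N$ is generated, for $|t|\leq3R$, by
\begin{equation*}
S=\int_0^t\kappa f_\tau\,d\tau,\qquad f_t=\tfrac12\sum_{j=1}^2a_jm_jx_j^2-A(y)-\tfrac12t^2A'(y)^2 .
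\end{equation*}
This would be a model neck if $A$ were affine. Put $\varpi=\ell-|y|$, so that $A\approx\rho\varpi$. On $\{f_t=0\}$, either $|\varpi|\lesssim\jb t^2\rho$ and $r\approx d\approx\jb t^2\rho$, or else $d\approx\varpi$ and $r\approx|x|\approx\jb t(\rho\varpi)^{1/2}$. In both cases
\begin{equation*}
\mu\approx\jb t^{-2},\qquad|\nabla f_t|\approx r\mu .
\end{equation*}
Similarly $\mu\lesssim\vartheta$ over all points beyond the level $|t|=R$.

Over those points, the \emph{outer part} consists of the graphs of $\pm dU$, where
\begin{equation*}
U=F-\lambda+\cV-\chi_0\cR,\qquad\cV=\frac{\kappa_0}2\int_{-\ell}^\ell\frac{A(y')\,dy'}{(|X|^2+(y-y')^2)^{1/2}} .
\end{equation*}
Here $\chi_0$ is a fixed cutoff function of $P/\ell$, even in $x$, equal to $1$ near $I$ and supported where $\cR$ is defined. We also cut $\cV$ off at a fixed distance from $p$. Since $A\lesssim\rho\min(d+\varrho,\ell)$ on $I\cap B(P,\varrho)$, we have $|\nabla\cV|\lp r\mu$ and $|\nabla^2\cV|\lesssim\mu$, with derivatives.

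Let $N$ be obtained by interpolating the two potentials over $R\leq|t|\leq2R$. The next proof shows that they match closely. So $N$ is folded over the ball $D=\{f_0<0\}$, which has volume $\approx\rho\ell^2$.

\begin{lemma}\label{ApproxLem}
With derivatives, $\theta_0\lp\vartheta^2$ on $N\cap\{|P|\lesssim\ell\}$ and $\theta\lp\ell^c\mu$ on $N$. On the part of $N^\pm$ where $\chi_0=1$,
\begin{equation}\label{Xi}
\xi_3=\mp\tfrac12\kappa_0A'(y)\log(1/\mu)+O(\rho).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Flat phase.} On the inner part the tangent plane differs from \eqref{ModelPlane} by the entry $\partial_y^2S\lp\vartheta^2$, and by a relative error $O(t^2\vartheta^2)$ in the rank one term. That term is $O(t^{-2})$ for $|t|\geq1$. So $\theta_0\lp\vartheta^2$. On the outer part $\cV$ is harmonic, the quadratic terms are $O(\mu^2)=O(\vartheta^2)$, and $g''$ and $\nabla^2(\chi_0\cR)$ are $\lp\vartheta^2$. So the same bound holds there.

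\emph{Matching.} We claim that the two potentials differ by $\lp\vartheta^2r^2$ where $|t|\approx R$. Interior elliptic estimates then give this with derivatives, and the bound on $\theta_0$ follows.

The inner potential is $\max_{t>0}S$. Insert \eqref{Expand}, whose error terms contribute $\lp r^2R^{-4}=\vartheta^2r^2$. The remaining expression has its maximum at $t=\tau\approx R$, with value
\begin{gather*}
U_*=F-g-\tfrac12\kappa_0(\fr+A\log\tau^2)-\kappa_1A,\\
\fr=(A^2+A'^2|X|^2)^{1/2},\qquad\tau^2=\frac{|X|^2}{A+\fr}.
\end{gather*}
To compare this with $U$, assume $y\geq0$ and write $\equiv$ for equality up to terms $\lp\vartheta^2r^2$. Let $r_i$ be the distance to $P_i$ in the coordinates $(X,y)$. In the integral defining $\cV$, expand $A(y')$ to first order at $y$. The remainder is $O(\vartheta^2(y'-y)^2)$, and in its integral we may set $X=0$. This gives
\begin{multline*}
\frac2{\kappa_0}\cV\equiv A\log\frac{(r_1+\varpi)(r_2+\ell+y)}{|X|^2}+A'\cdot(r_1-r_2)\\
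+\cL A-A'\cdot(\varpi-\ell-y).
\end{multline*}
Here $r_2$ may be replaced by $\ell+y$. Write $A=\hat\beta\varpi$, where $\hat\beta=(\ell+y)\beta\approx\rho$. Then $A'=-\hat\beta+O(\vartheta^2|\varpi|)$. It follows that $\fr\equiv\hat\beta r_1$ and $A'\cdot(r_1-\varpi)\equiv A-\fr$. Moreover
\begin{equation*}
A\log\frac{A+\hat\beta r_1}{A+\fr}\equiv0 .
\end{equation*}
This is clear if $A\geq0$. If $A<0$, write the quotient as $(\hat\beta/A')^2(\fr-A)/(\hat\beta r_1-A)$. Altogether
\begin{equation*}
\frac2{\kappa_0}\cV\equiv A\log(2/\beta)-A\log\tau^2+A-\fr+\cL A .
\end{equation*}
By the definition of $\cR$, this says $U\equiv U_*$, as claimed.

\emph{True phase.} Let $\Pi_\pm$ be the planes $\{\xi_j=\pm H_jx_j,\ \xi_3=0\}$. On $N^\pm\cap\{|P|\lesssim\ell\}$, the point rescaled by $\ell^{-1}$ and the tangent plane are within $\lp\mu$ of $\Pi_\pm$, with derivatives. This has the following consequence.
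\begin{equation}\label{Restrict}
\parbox{0.85\textwidth}{If a function of the rescaled point and of a Lagrangian plane is $O(M_1)$ in $C^\infty$, and its restriction to $\Pi_\pm$ is $O(M_2)$ in $C^\infty$, then its restriction to $N\cap\{|P|\lesssim\ell\}$ is $\lp M_1\mu+M_2$, with derivatives.}
\end{equation}
For $\theta-\theta_0$ we have $M_1=\ell$. We also have $M_2\lp\vartheta^2$, because $\Pi_\pm$ is the graph of $\mp dg$ over $L_\pm$. So $\theta\lp\ell\mu+\vartheta^2$. For $|t|\leq3R$ this is $\lesssim(\ell+\vartheta)\mu\lesssim\ell\mu$.

On the outer part, $\theta=\pm\Delta_\pm(\cV-\chi_0\cR)+O(s)$ up to quadratic terms, which are $\lp\vartheta\mu$. The term in $\cR$ is $O(\ell^c\mu)$. Also $|\Delta_\pm\cV|\lesssim|P||\nabla^2\cV|+|\nabla\cV|\lp\ell\mu$, where for $|P|\geq2\ell$ we use $|\nabla^j\cV|\lesssim\rho\ell^2|P|^{-1-j}$. The cutoff of $\cV$ contributes $O(\rho\ell^2)$.

\emph{Formula \eqref{Xi}.} On the inner part it follows from \eqref{Expand}. On the outer part,
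\begin{equation*}
g'-\cR'=\tfrac12\kappa_0A'\log\vartheta^2+O(\rho),\qquad\partial_y\cV=\tfrac12\kappa_0A'\log(\ell d/r^2)+O(\rho),
\end{equation*}
the second after an integration by parts. Add the two.
\end{proof}

\subsection{Linear theory}
Let $\zeta_\pm\geq0$ be fixed nonzero bump functions on $L_\pm$, supported away from $O$. Define
\begin{equation*}
\cP u=\cD u-\sum_\pm\zeta_\pm\int_{L_\pm}\zeta_\pm u .
\end{equation*}
Put $z'=(x_1+\ii\xi_1,x_2+\ii\xi_2)$, so that $|z'|\approx|x|\lesssim r$ on $N$ near $p$. In a small fixed neighbourhood of $p$, both $\theta$ and $\theta_0$ are small on $N$, with derivatives. So for an ambient function $f$, the difference between $\cD f$ and the flat trace $\tr_{TN}\nabla^2f$ is a small multiple of $|\nabla^2f|+|\nabla f|/r$. The trace of $\nabla^2|z'|^2$ on any Lagrangian plane is $4$. Hence, for fixed $\varepsilon\in(0,1)$, near $p$ and where $z'\neq0$,
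\begin{equation}\label{Barrier}
\cD|z'|^\varepsilon\geq\tfrac12\varepsilon^2|z'|^{\varepsilon-2}.
\end{equation}
The set $\{z'=0\}$ causes no difficulty in the maximum principle, since a $C^1$ function plus a positive multiple of $|z'|^\varepsilon$ has no local maximum there.

\begin{lemma}\label{SupLem}
The operator $\cP$ is invertible, and $|\cP u|\leq r^{-2}$ implies $u\lp1$.
\end{lemma}

\begin{proof}
As $r\geq\rho$ and $\cP$ has index zero, it is enough to show that $|\cP u|\leq r^{\varepsilon-2}$ implies $|u|\leq C_\varepsilon$. If not, there is a sequence with $\ell\to0$, $\sup|u|=1$ and $|\cP u|\leq o(1)r^{\varepsilon-2}$. A subsequence converges on $L_\pm\setminus\{p\}$ to a bounded solution of $\Delta_\pm u=\zeta_\pm\int\zeta_\pm u$, which extends over $p$. Integrating gives $\int\zeta_\pm u=0$. So the limit is constant, hence zero. Now \eqref{Barrier} and the maximum principle near $p$ give $\sup|u|\to0$, a contradiction.
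\end{proof}

Next we move the tips. Let $\chi_i$ be a fixed cutoff function of $P/\ell$, equal to $1$ within $\ell/4$ of $P_i$ and supported within $\ell/2$. For $\delta\in\R^2$ with $|\delta|\ll\ell$, let $\varphi_\delta$ be the Hamiltonian diffeomorphism generated by $\sum\delta_i\chi_i\xi_3$, with the sign convention used for $N_u$. Near $P_i$ it is a translation in $y$, and it preserves $\Pi_\pm$. Let $\Theta(u,\delta)$ be the phase of $\varphi_\delta(N_u)$, pulled back to $N$, and put $\cT_i=\partial_{\delta_i}\Theta(0,0)$. By \eqref{Restrict},
\begin{equation}\label{Translate}
\ell\,\cT_i\lp\mu,\qquad\ell^2\partial_\delta^2\Theta(0,\delta)\lp\mu,
\end{equation}
with derivatives.

\begin{lemma}\label{hLem}
The function $h_i=\cP^{-1}\cT_i$ satisfies $h_i-\chi_i\xi_3\lp\ell^{c/2}\rho$.
\end{lemma}

\begin{proof}
The variations giving $\cT_i$ and $\cD(\chi_i\xi_3)$ have the same normal part. So their difference is the derivative of $\theta$ along a bounded vector field tangent to $N$, supported in $\{|P|\lesssim\ell\}$. By Lemma \ref{ApproxLem} it is $\lp\ell^c(\ell/r)\rho/r^2$.

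For a second bound, mark by a superscript $0$ the objects defined with $\theta_0$ in place of $\theta$. The same argument gives $\cT_i^0-\cD^0(\chi_i\xi_3)\lp\vartheta^2/r$. By \eqref{Restrict}, $\cT_i-\cT_i^0\lp\mu+\vartheta^2/\ell$. The rescaled coefficients of $\cD-\cD^0$ are $O(\ell)$, and $\xi_3\lp\rho$ with derivatives, so $(\cD-\cD^0)(\chi_i\xi_3)\lp\ell\rho/r^2$. Together these give the bound $(\ell+r/\ell)\rho/r^2$.

The smaller of the two bounds is $\lp\ell^{c/2}\rho/r^2$. Apply Lemma \ref{SupLem}.
\end{proof}

Let $P_i^\pm$ be the two points of $N$ near $P_i$ with $x=0$ and $t=\pm1$. The values of $h_i$ at these points differ by $\approx\rho$, and those of the other function $h_j$ by $o(\rho)$. Call $u$ \emph{normalised} if $u(P_i^+)=u(P_i^-)$ for $i=1,2$.

\begin{lemma}\label{TipLem}
If $u$ is normalised and $|\cP u|\leq\mu$, then $u\lp\rho\ell$ on $N$, and $u-u(P_i^+)\lp\rho d$ within $\ell/4$ of $P_i$.
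\end{lemma}

\begin{proof}
The first claim is Lemma \ref{SupLem}. Fix a small $\varepsilon>0$. Let $N_\varrho=N\cap\{|P-P_i|\leq\varrho\}$ and
\begin{equation*}
\cE(\varrho)=\min_{c',\delta'\in\R}\ \sup_{N_\varrho}|u-c'-\delta'h_i|,\qquad C_1\rho\leq\varrho\leq\ell/C_1 .
\end{equation*}
Evaluating at $P_i^\pm$ shows that a minimiser has $\delta'\lp\ell$. So by \eqref{Translate} the function $f=u-c'-\delta'h_i$ satisfies
\begin{equation*}
|\cD f|\lesssim\ell^{-C\varepsilon}\rho\varrho\cdot\varrho^{-\varepsilon}r^{\varepsilon-2}\quad\text{on }N_\varrho .
\end{equation*}
We claim that there is a constant $C_2$ such that for each small $\tau>0$, if $C_1$ is large and $\ell$ is small, then
\begin{equation}\label{Decay}
\cE(\tau\varrho)\leq C_2\tau\,\cE(\varrho)+C_1\ell^{-C\varepsilon}\rho\varrho .
\end{equation}

Suppose this fails along a sequence with $C_1\to\infty$ and $\ell\to0$. Move $P_i$ to the origin, rescale $\varrho$ to $1$, and divide $f$ by $\cE(\varrho)$. Then $|f|\leq1$ and $|\cD f|\leq o(1)|z'|^{\varepsilon-2}$. Away from the $y$-axis the sheets converge to $\Pi_\pm$, and $f$ subconverges to bounded harmonic functions $f_\pm$. These extend across the axis.

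By \eqref{Xi} and Lemma \ref{hLem}, $h_i/(\rho\log(\varrho/\rho))$ is bounded, and it subconverges on the two sheets to opposite nonzero constants. So after changing $c'$ and $\delta'$ we may assume that $f$ is bounded and $f_\pm(0)=0$. Then $|f|\leq C|P|+o(1)$ where $|z'|\geq\tau$ and $|P|\leq\frac34$. On $\{|z'|\leq\tau,\ |y|\leq\frac12\}$ compare $\pm f$ with
\begin{equation*}
C\tau^{-1}(y^2+2\tau^2-|z'|^2)+o(1)(1-|z'|^\varepsilon).
\end{equation*}
This dominates $|f|$ on the boundary. It is a supersolution for a suitable choice of the $o(1)$ coefficient, by \eqref{Barrier} and $\tr_{TN}\nabla^2(y^2-|z'|^2)\leq-2$. So $|f|\leq C\tau+o(1)$ on $N_\tau$, with $C$ independent of $\tau$. This contradiction proves \eqref{Decay}.

Choose $\tau$ with $C_2\tau\leq\tau^{1-\varepsilon}$ and iterate from $\varrho=\ell/C_1$. As $\varepsilon$ is arbitrary, we obtain $\cE(\varrho)\lp\rho\varrho$ for $\rho\lesssim\varrho\leq\ell/4$. Since $u$ is normalised, evaluating at $P_i^\pm$ now gives $\delta'\lp\varrho$. As $h_i\lp\rho$, the oscillation of $u$ on $N_\varrho$ is $\lp\rho\varrho$.
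\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{ThreeThm}]
On pairs $(u,\delta)$ with $u$ normalised, use the norm
\begin{equation*}
(\rho\ell)^{-1}\sup|u|+\|\nabla u\|_{1,r\mu}+|\delta|/\ell .
\end{equation*}
Let $\|E\|_{0,\mu}\leq1$. There is a unique $\delta$ for which $u=\cP^{-1}E-\sum\delta_ih_i$ is normalised, and $\delta\lp\ell$ by Lemma \ref{SupLem}. Then $\|\cP u\|_{0,\mu}\lp1$ by \eqref{Translate}. Lemma \ref{TipLem} and Schauder estimates show that $(u,\delta)$ has norm $\lp1$. Thus $(u,\delta)\mapsto\cP u+\sum\delta_i\cT_i$ has an inverse of norm $\lp1$. It is the linearisation of the equation
\begin{equation*}
\Theta(u,\delta)=\gamma_+\zeta_++\gamma_-\zeta_-,\qquad\gamma_\pm=\int_{L_\pm}\zeta_\pm u .
\end{equation*}

The second derivatives of $\Theta$ are $\lp1$ in these norms. For $\partial_\delta^2$ this follows from \eqref{Translate}, and each derivative in $u$ brings a factor $\mu\lesssim1$. By Lemma \ref{ApproxLem}, $\|\Theta(0,0)\|_{0,\mu}\lp\ell^c$. So the contraction principle gives a unique solution of norm at most $\ell^{c/2}$, and it depends continuously on $\ell$.

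By Lemma \ref{FluxLem}, $\gamma_+$ and $-\gamma_-$ have the sign of $\mathfrak f-\varsigma(s)$, where $\mathfrak f\approx\rho\ell^2$. Fix $s$ and let $\rho\ell^2/s$ run from a small constant to a large one. For some $\ell$ we get $\gamma_\pm=0$, and then $L^s=\varphi_\delta(N_u)$ is special Lagrangian. Property $(i)$ of Definition \ref{SmoothDef} holds because $D$ is a ball, and $(ii)$ follows as in Section \ref{ProofSec}.

For $(iii)$, note that $|\nabla u|\ll r\mu$ and that $N$ is close to a model neck for $|t|\leq3$. Elsewhere its sheets are the graphs of $\pm\xi$, so it is enough to show $|\xi|\gtrsim r\mu$ near $p$. On the inner part $|\xi|\gtrsim|x|+|A'|\gtrsim r\mu$. Beyond it $|(\xi_1,\xi_2)|\approx|x|$, so we may assume $|x|\leq r\mu\ll r$. Then $|y|>\ell$ and $r\mu\lesssim\rho$. If $r/\ell$ is small, $|\xi_3|\gg\rho$ by \eqref{Xi}. Otherwise $|\xi_3|\geq|g'|-C\rho\gg\rho$.
\end{proof}

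\begin{proof}[Proof of Corollary \ref{ThreeCor}]
Since $\sum\phi_j\in\pi\Z$ and there are no tangencies, at most one angle vanishes at each intersection point. In an analytic chart the potential is therefore a nondegenerate quadratic form in two variables plus an analytic function of the third. So $L_1\cap L_2$ consists of finitely many points and clean circles. A clean circle contributes its Euler characteristic, zero, to $[L_1]\cdot[L_2]$. Hence some isolated point $p$ has positive local intersection number.

Give $M$ its complex orientation. A transverse point counts $+1$ if $\sum\phi_j=\pi$ and $-1$ if $\sum\phi_j=2\pi$. At a non-transverse point $\sum\phi_j=\pi$, and the potential is a positive definite form plus $c_0y^m$. The local intersection number is the degree of its gradient, which is positive only if $m$ is even and $c_0>0$. So $p$ is of type 1, and Theorem \ref{ThreeThm} applies.
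\end{proof}

\end{document}
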